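\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newtheorem{defin}[theo]{{\sc Definition}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\title[Distribution laws from one volume estimate]
{Distribution laws for toric eigenfunctions from one volume estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the distribution laws of Shiffman, Tate and
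Zelditch for the eigenfunctions of the torus action on a smooth toric
variety. After an exact change of variable, the distribution function
is the volume of a sublevel set of a K\"ahler potential, and small
sublevel sets are nearly ellipsoids. This gives the unscaled law, the
universal law and the law of the tails, for all faces of the polytope
at once, without stationary phase or a moment problem. A reflection
symmetry then gives the pointwise asymptotics and the $L^{2k}$ norms
with relative error $O(1/N)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

How large is the set on which a normalized eigenfunction exceeds a
given height? Shiffman, Tate and Zelditch \cite{STZ} answered this
question, on three scales of height, for the quantum integrable
systems attached to toric varieties. In this paper we derive their
answers from a single elementary estimate of a volume.

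We begin with the setting (details are in \S\ref{s-back}). Let
$P\subset\R^m$ be an integral Delzant polytope, and fix constants
$c_\beta\in\C^*$ for $\beta\in P\cap\Z^m$. The closure of the image of
$(\C^*)^m$ under $z\mapsto[c_\beta z^\beta]_\beta$ is a smooth projective
variety $M_P$. It inherits a K\"ahler form and a Hermitian line bundle
$L_P$ from projective space. The joint eigenfunctions of the torus in
$H^0(M_P,L_P^N)$ are the monomials $z^\gamma$, $\gamma\in NP\cap\Z^m$. We
write $\phi_\gamma$ for the $L^2$-normalized monomial, and
\[
D_\gamma(t)=\vol\{z\in M_P:|\phi_\gamma(z)|^2>t\}
\]
for its distribution function. For $x\in P$ and $z\in(\C^*)^m$, put
\begin{equation}\label{fb}
f_x(z)=\log\sum_{\beta\in P\cap\Z^m}|c_\beta|^2
\prod_{j=1}^m|z_j|^{2(\beta_j-x_j)},
\qquad b_x=f_x-\inf f_x .
\end{equation}

Each $x\in P$ lies in exactly one relatively open face $F$, which may
be the interior $P^o$ or a vertex. Let $r$ be the codimension of $F$,
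and set
\begin{equation}\label{const}
d=m+r,\qquad c(P,x)=\frac{(2\pi)^r}{\sqrt{\det A_x}} .
\end{equation}
Here $A_x$ is the positive definite matrix of size $m-r$ defined in
Lemma \ref{l-min}. At a vertex, its determinant is $1$ by convention.

\begin{defin}
A sequence $\alpha_N\in NP\cap\Z^m$ is tame with limit $x\in F$ if
$\alpha_N=Nx+O(1)$ and $\alpha_N/N\in F$ for all large $N$.
\end{defin}

The term comes from \cite{HS}. It covers both kinds of sequence
considered in \cite{STZ}: all sequences $\alpha_N=Nx+O(1)$ with
$x\in P^o$, and the multiples $N\alpha$ of any lattice point
$\alpha\in P$. In the five theorems below, $\alpha_N$ is tame with limit
$x$, and $c=c(P,x)$. They carry the same numbers as their counterparts
in \cite{STZ}, which we always quote from the preprint of June 2003.

The first theorem describes the eigenfunction itself. It uses the
logarithmic coordinates $v$ along the face (\S\ref{s-coord}) and their
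value $v_x$ at the minimum of $b_x$. For $x\in P^o$, one may take
$v_j=\log|z_j|^2$.

\begin{theo}\label{t-point}
Uniformly on $(\C^*)^m$,
\[
|\phi_{\alpha_N}(z)|^2=c\left(\frac N{2\pi}\right)^{d/2}
e^{-Nb_x(z)+\ip{\alpha_N-Nx,\,v-v_x}}\,\big(1+O(N^{-1})\big).
\]
The function $b_x$ is smooth and non-negative. If $x\in P^o$, its zero
set is the fiber $\mu_P^{-1}(x)$ of the moment map.
\end{theo}

The next three theorems are the distribution laws, which form the main
result. At a fixed height, the volume decays as follows.

\begin{theo}\label{t-fixed}
For each $t>0$,
\[
D_{\alpha_N}(t)\sim\frac{(\pi d)^{d/2}}{c\,\Gamma(d/2+1)}
\left(\frac{\log N}N\right)^{d/2}.
\]
\end{theo}

At heights comparable to the maximum, the limit is universal: the
geometry enters only through $c$ and $d$.

\begin{theo}\label{t-univ}
For $0<t\le c$,
\[
\lim_{N\to\infty}(N/2\pi)^{d/2}D_{\alpha_N}\big((N/2\pi)^{d/2}t\big)
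=\frac{(\log(c/t))^{d/2}}{c\,\Gamma(d/2+1)} .
\]
\end{theo}

At exponentially small heights, the limit depends on the whole
function $b_x$.

\begin{theo}\label{t-tail}
Let $s>0$, and let $t_N>0$ satisfy $-N^{-1}\log t_N\to s$, for instance
$t_N=e^{-Ns}$. Then
\[
\lim_{N\to\infty}D_{\alpha_N}(t_N)=\vol\{b_x<s\}.
\]
If $x\in P^o$, the limit equals $\int_{\{b_x<s\}}\det A(\rho)\,d\rho$, where
$\rho_j=\log|z_j|^2$ and $A(\rho)$ is the Hessian of
$\log\sum_\beta|c_\beta|^2e^{\ip{\beta,\rho}}$.
\end{theo}

We also obtain the $L^{2k}$ norms, although our proof of the
distribution laws makes no use of them.

\begin{theo}\label{t-norm}
For every real $k>0$,
\[
\int_{M_P}|\phi_{\alpha_N}|^{2k}\,d\vol=\frac{c^{k-1}}{k^{d/2}}
\left(\frac N{2\pi}\right)^{(k-1)d/2}\big(1+O_k(N^{-1})\big).
\]
\end{theo}

\begin{rem}
These statements correct the preprint \cite{STZ} in two places.

(a) The term $\ip{\alpha_N-Nx,v-v_x}$ is missing from Theorem 1.2 there.
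It vanishes when $\alpha_N=Nx$, but in general it is needed. For
$P=[0,1]$, $x=1/2$, $N$ odd and $\alpha_N=(N+1)/2$, the function
$|\phi_{\alpha_N}|^2e^{Nb_x}$ is exactly a constant multiple of $|z|$.

(b) At a vertex $\alpha$ our constant is $(2\pi)^m$, whereas the
preprint has $(2\pi)^m|c_\alpha|^{-2m}$. The extra factor cannot occur,
since multiplying all the $c_\beta$ by one number changes neither the
volume form nor $|\phi_\gamma|$.
\end{rem}

The proof is organized around the function
\[
V_x(s)=\vol\{b_x<s\},
\]
which does not involve $N$. If $x=\gamma/N$ and
$H=\sup|\phi_\gamma|^2$, there are two exact identities:
\[
D_\gamma(t)=V_x\Big(\frac1N\log\frac Ht\Big),\qquad
\frac1H=\int_0^\infty e^{-\tau}\,V_x\Big(\frac\tau N\Big)\,d\tau .
\]
So the only asymptotic problem is to find $V_x(s)$ for small $s$, and
this is the volume of an ellipsoid to leading order. The constant is
easy to compute because $b_x$ is also a K\"ahler potential, so that one
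quadratic form determines both the ellipsoid and the volume density.

We end with a comparison with earlier work. In \cite{STZ}, Laplace's
method is applied separately at interior points, on proper faces and
at vertices. Theorem \ref{t-univ} is then reached by computing all the
moments, bounding the sup norms, passing to a weak limit of measures
and identifying the limit by its Fourier transform. Theorem
\ref{t-fixed} takes a further expansion, on balls of radius about
$(\log N/N)^{1/2}$. Burns, Guillemin and Uribe \cite[\S6]{BGU} found a
quick derivation of the pointwise asymptotics and the moments at
interior points, for the metric given by symplectic reduction. They
use steepest descent on $P$, and refer to \cite{STZ} for the passage
to distribution laws. Guillemin and Wang \cite{GW} treat the analogous
problem in Bargmann space by Mellin transforms, and \cite{BGW} carries
the moments from there to the toric quotient by means of stability
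functions.

The work closest to ours in outlook is that of Huckleberry and Sebert
\cite{HS}, who treat $b_x$ as a plurisubharmonic exhaustion with a
Morse--Bott minimum. They obtain the orders of magnitude in Theorems
\ref{t-point} and \ref{t-fixed} for tame sequences, allowing singular
varieties and arbitrary invariant positive metrics. For the universal
law they point to the methods of \cite{STZ} and to separate work, which
we have not seen. Song and Zelditch \cite{SoZ} estimate the norms of
monomials uniformly as $\gamma/N$ approaches $\partial P$. We do not
pursue these extensions.

Our ingredients are not new. The coordinates adapted to a face are
those of \cite{STZ}, where sublevel sets also occur in the proofs of
Theorems \ref{t-fixed} and \ref{t-tail}. Evaluating a Laplace integral
through sublevel volumes in polar coordinates is the method of Fulks
and Sather \cite{FS}, and the antipodal cancellation of odd terms is
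noted by Kirwin \cite{K}. The simplification lies in the order of the
argument. The auxiliary volume of Fulks and Sather is, in this
problem, the distribution function itself. The moments are normalized
values of its Laplace transform, so the route through moments computes
a transform and then inverts it. Estimating $V_x$ first removes both
steps. No result from the papers just cited is used in the proofs.

\section{Background on monomials and faces}\label{s-back}

\subsection{Norms and volume}

Put $a_\beta=|c_\beta|^2$. Sums over $\beta$ run over $P\cap\Z^m$ unless
otherwise indicated. On $(\C^*)^m$, the K\"ahler form is by definition
$\omega=\frac i{2\pi}\ddbar\log\sum a_\beta|z^\beta|^2$, and the section
$\chi_\gamma=z^\gamma$ of $L_P^N$ has squared norm
$|z^\gamma|^2/(\sum a_\beta|z^\beta|^2)^N$. Since $\log|z_j|^2$ is
pluriharmonic, we can restate this in terms of \eqref{fb}:
\begin{equation}\label{basic}
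|\chi_\gamma|^2=e^{-Nf_{\gamma/N}},\qquad
\omega=\frac i{2\pi}\ddbar f_x\quad\text{for every }x\in P .
\end{equation}
The volume form is $d\vol=\omega^m/m!$, and
$\phi_\gamma=\chi_\gamma/\|\chi_\gamma\|_{L^2}$. We need only two facts about
the compact variety $M_P$: its volume is finite, and the open orbit
$(\C^*)^m$ has full measure.

\subsection{Coordinates adapted to a face}\label{s-coord}

Fix an open face $F$ of codimension $r$, and put $n=m-r$, so that
$d=2r+n$. The Delzant condition says that the primitive edge vectors
at any vertex form a basis of $\Z^m$. Applying it at a vertex of $\bar F$,
we find an affine automorphism of $\Z^m$ after which
\begin{equation}\label{normal}
0,e_1,\dots,e_m\in P\subset[0,\infty)^m,\qquad
\bar F=P\cap(\{0\}\times\R^n).
\end{equation}
Only the differences $\beta-x$ occur in $f_x$. Hence the effect of this
automorphism on \eqref{basic} is just a monomial change of coordinates
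on $(\C^*)^m$, and we may assume \eqref{normal}.

We regard $F$ as an open subset of $\R^n$, and write
$\beta=(\beta',\beta'')\in\Z^r\times\Z^n$ and
\[
z=(\xi,\,e^{v/2+i\theta}),\qquad \xi\in(\C^*)^r,\quad v\in\R^n,\quad
\theta\in[0,2\pi)^n .
\]
For $x\in F$, we then have
\begin{equation}\label{fcoord}
f_x(\xi,v)=\log\sum_\beta a_\beta\,|\xi^{\beta'}|^2\,e^{\ip{\beta''-x,\,v}} .
\end{equation}
The exponents $\beta'$ are non-negative and the term $\beta=0$ never
vanishes. So \eqref{fcoord} is real-analytic in $x\in F$ and
$(\xi,v)\in\C^r\times\R^n=\R^d$. Setting $\xi=0$ gives
\[
f_x(0,v)=g(v)-\ip{x,v},\qquad
g(v):=\log\sum_{\beta\in\bar F\cap\Z^m}a_\beta\,e^{\ip{\beta'',v}} .
\]
When $F=P^o$, the variable $\xi$ is absent and $\nabla g(v)$ is the moment
map $\mu_P(z)$. When $F$ is a vertex, the variable $v$ is absent. Neither
case needs separate treatment.

\section{Volume asymptotics and pointwise asymptotics}\label{s-vol}

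Throughout this section, $K$ is a compact subset of $F$, and all
estimates are uniform for $x\in K$.

\subsection{The minimum of the potential}

\begin{lem}\label{l-min}
\begin{itemize}
\item[\rm(i)] For each $C\in\R$, the set
$\{(x,\xi,v)\in K\times\R^d:f_x(\xi,v)\le C\}$ is compact.
\item[\rm(ii)] For $x\in F$, the function $f_x$ has a unique minimum point
$p_x=(0,v_x)$ in $\R^d$. The vector $v_x$ is the only solution of
$\nabla g(v)=x$ and is smooth in $x$. The matrix $A_x:=\hess g(v_x)$ is
positive definite.
\item[\rm(iii)] There are $\lambda_1,\dots,\lambda_r>0$, smooth in $x$, such
that for $y=(\xi,u)$ near $0$,
\[
b_x(p_x+y)=q_x(y)+O(|y|^3),\qquad
q_x(y):=\sum_{j=1}^r\lambda_j|\xi_j|^2+\tfrac12\ip{A_xu,u}.
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) The set is closed, and on it every term of the sum in
\eqref{fcoord} is at most $e^C$. Thus $\ip{\beta''-x,v}$ is bounded above
when $\beta$ is a vertex of $\bar F$, and by convexity when $\beta$ is any
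point of $\bar F$. Since $F$ contains an $n$-dimensional ball of fixed
radius about each $x\in K$, this bounds $v$. The terms
$\beta=e_1,\dots,e_r$ then bound $\xi$.

(ii) A minimum exists by (i). It lies in $\{\xi=0\}$, because
$f_x(\xi,v)>f_x(0,v)$ for $\xi\ne0$. The matrix $\hess g(v)$ is the
covariance matrix of $\beta''$ under the probability weights
$a_\beta e^{\ip{\beta'',v}-g(v)}$, $\beta\in\bar F\cap\Z^m$. It is positive
definite, since $0,e_{r+1},\dots,e_m$ all have positive weight. So
$g(v)-\ip{x,v}$ has only one critical point, which is smooth in $x$ by
the inverse function theorem.

(iii) Expanding \eqref{fcoord} in the variables $|\xi_j|^2$ gives
\[
f_x(\xi,v)=g(v)-\ip{x,v}+\sum_{j=1}^r\lambda_j(v)|\xi_j|^2+O(|\xi|^4),
\]
with $\lambda_j(v)$ smooth and $\lambda_j(v)\ge a_{e_j}e^{-g(v)}>0$. Now expand
in $v$ about $v_x$, and use $b_x=f_x-f_x(p_x)$.
\end{proof}

\begin{lem}\label{l-dens}
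The image of $d\vol$ under $z\mapsto(\xi,v)$ has a smooth density $J$
with respect to Lebesgue measure on $\R^d$, and
$J(p_x)=\pi^{-r}\lambda_1\cdots\lambda_r\det A_x$. If $r=0$, then
$J=\det\hess g$.
\end{lem}

\begin{proof}
Use the holomorphic coordinates $(\xi,w)$, where $w=v/2+i\theta$, and let
$B$ be the complex Hessian of $b_x$ in these coordinates. It is smooth
in $(\xi,v)\in\R^d$ and independent of $x$ and $\theta$. By \eqref{basic},
$d\vol$ is $\pi^{-m}\det B$ times Lebesgue measure. Lebesgue measure in
$w$ is $2^{-n}dv\,d\theta$, so integration in $\theta$ gives
$J=\pi^{-r}\det B$. Since $v=w+\bar w$, both $\partial/\partial w_j$ and
$\partial/\partial\bar w_j$ act on functions of $(\xi,v)$ as
$\partial/\partial v_j$. Hence $B=\hess g$ if $r=0$, and in general
$B(p_x)=\operatorname{diag}(\lambda_1,\dots,\lambda_r)\oplus A_x$ by Lemma
\ref{l-min}(iii).
\end{proof}

\subsection{The volume of a sublevel set}

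The following estimate is the heart of the paper.

\begin{prop}\label{p-vol}
Uniformly for $x\in K$ and $s>0$,
\[
V_x(s)=\frac{(2\pi s)^{d/2}}{c(P,x)\,\Gamma(d/2+1)}\,\big(1+O(s)\big).
\]
\end{prop}

\begin{proof}
{\it The leading term.} By Lemma \ref{l-min}, the continuous function
$b_x(p_x+y)$ on $K\times\R^d$ has compact sublevel sets and vanishes only
where $y=0$. Hence $\{b_x<s\}$ shrinks to $p_x$ as $s\to0$, uniformly in
$x$. As $y\to0$, we have $b_x(p_x+y)\sim q_x(y)$ and $J(p_x+y)\to J(p_x)$.
So the set $\{b_x<s\}-p_x$ lies between two ellipsoids
$\{q_x<(1\pm o(1))s\}$, and
\[
V_x(s)\sim J(p_x)\int_{\{q_x<s\}}dy
=J(p_x)\,\frac{2^{n/2}}{\lambda_1\cdots\lambda_r\sqrt{\det A_x}}\,
\frac{(\pi s)^{d/2}}{\Gamma(d/2+1)} .
\]
By Lemma \ref{l-dens}, the $\lambda_j$ cancel. Since $d/2=r+n/2$, what
remains is
\begin{equation}\label{lead}
V_x(s)\sim\frac{(2\pi s)^{d/2}}{c(P,x)\,\Gamma(d/2+1)}\qquad(s\to0^+).
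\end{equation}

{\it The remainder.} For $\sigma$ in the unit sphere $S^{d-1}$ and
$t\in\R$, Taylor's formula gives $b_x(p_x+t\sigma)=t^2h(t,\sigma)$, where $h$
is smooth in $(x,t,\sigma)$ and
\[
h(0,\sigma)=q_x(\sigma)>0,\qquad h(-t,-\sigma)=h(t,\sigma).
\]
By compactness, $t\mapsto t\sqrt{h(t,\sigma)}$ has positive derivative on
an interval $[-\delta,\delta]$ independent of $x$ and $\sigma$. Its inverse
$R(\ep,\sigma)$ is defined and smooth in $(x,\ep,\sigma)$ for $|\ep|\le\ep_0$,
where $\ep_0>0$ is fixed, and $R(-\ep,-\sigma)=-R(\ep,\sigma)$. We take
$\ep_0$ so small that $\{b_x<\ep_0^2\}$ lies within distance $\delta$ of $p_x$.
Then the function
\[
W(\ep)=\int_{S^{d-1}}\int_0^{R(\ep,\sigma)}J(p_x+t\sigma)\,t^{d-1}\,dt\,d\sigma,
\qquad|\ep|\le\ep_0,
\]
is smooth in $(x,\ep)$, and for $\ep>0$ it is $V_x(\ep^2)$ written in polar
coordinates. (On $S^0$, $d\sigma$ is counting measure.)

By \eqref{lead}, the Taylor series of $W$ at $0$ begins in degree $d$.
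The substitution $(t,\sigma)\mapsto(-t,-\sigma)$ shows that
$W(-\ep)=(-1)^dW(\ep)$, so there is no term of degree $d+1$. Thus $W$
differs from its leading term by $O(\ep^{d+2})$, which is the assertion
for $s\le\ep_0^2$. For $s\ge\ep_0^2$, the assertion holds because
$V_x(s)\le\vol(M_P)$.
\end{proof}

\subsection{Pointwise asymptotics and $L^{2k}$ norms}

For real $\ell>0$, put $Z_x(\ell)=\int e^{-\ell b_x}\,d\vol$. We write
$e^{-\ell b_x}=\int_{\ell b_x}^\infty e^{-\tau}\,d\tau$, and apply Fubini's theorem
and Proposition \ref{p-vol}:
\begin{equation}\label{Z}
Z_x(\ell)=\int_0^\infty e^{-\tau}\,V_x(\tau/\ell)\,d\tau
=\frac1{c(P,x)}\left(\frac{2\pi}\ell\right)^{d/2}\big(1+O(\ell^{-1})\big).
\end{equation}

From now on, $\alpha_N$ is tame with limit $x\in F$, and $x_N=\alpha_N/N$.
For large $N$, the points $x_N$ lie in a compact neighborhood $K$ of $x$
in $F$, and $c(P,x_N)=c+O(N^{-1})$ by Lemma \ref{l-min}(ii). Hence
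\eqref{basic} and \eqref{Z} give
\begin{equation}\label{H}
|\phi_{\alpha_N}|^2=H_N\,e^{-Nb_{x_N}},\qquad
H_N:=\frac1{Z_{x_N}(N)}=c\left(\frac N{2\pi}\right)^{d/2}\big(1+O(N^{-1})\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t-point}]
By \eqref{fcoord}, the function $b_{x_N}-b_x+\ip{x_N-x,v-v_x}$ is constant.
Its value at $p_x$ is
\[
b_{x_N}(p_x)=O(|v_x-v_{x_N}|^2)=O(N^{-2}),
\]
by Lemma \ref{l-min}. Substituting in \eqref{H} gives the formula, with
an error that does not depend on $z$. The statements about $b_x$ follow
from Lemma \ref{l-min}(ii), since $\mu_P=\nabla g$ when $F=P^o$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-norm}]
By \eqref{H}, the integral equals $H_N^k\,Z_{x_N}(kN)$. Apply \eqref{Z}
with $\ell=kN$.
\end{proof}

\section{Limits of the distribution functions}\label{s-dist}

Write $\log_+=\max(\log,0)$. Since $b_{x_N}\ge0$, the first identity in
\eqref{H} shows that
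\begin{equation}\label{D}
D_{\alpha_N}(t)=V_{x_N}\Big(\frac1N\log_+\frac{H_N}t\Big)
\qquad\text{for all }t>0 .
\end{equation}
Given heights $t_N>0$, put $\tau_N=\log_+(H_N/t_N)$. By \eqref{lead} and
\eqref{D},
\begin{equation}\label{master}
D_{\alpha_N}(t_N)=\frac{1+o(1)}{c\,\Gamma(d/2+1)}
\left(\frac{2\pi\tau_N}N\right)^{d/2}
\qquad\text{whenever }\tau_N=o(N).
\end{equation}
(If $\tau_N=0$, both sides vanish.)

\subsection{The universal law}

\begin{proof}[Proof of Theorem \ref{t-univ}]
Take $t_N=(N/2\pi)^{d/2}t$. By \eqref{H}, $\tau_N\to\log(c/t)$, and
\eqref{master} gives the limit.
\end{proof}

\subsection{Fixed heights and tails}

\begin{proof}[Proof of Theorem \ref{t-fixed}]
Take $t_N=t$. By \eqref{H}, $2\pi\tau_N\sim\pi d\log N$, and
\eqref{master} gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-tail}]
Here $\tau_N/N\to s$, because $\log H_N=O(\log N)$. Also $b_{x_N}\to b_x$
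pointwise on $\R^d$. So the indicator function of $\{b_{x_N}<\tau_N/N\}$
tends to that of $\{b_x<s\}$ outside the level set $\{b_x=s\}$. This
level set has measure zero, since $b_x$ is real-analytic and not
constant. As the total volume is finite, \eqref{D} and dominated
convergence give the limit. For $x\in P^o$, the integral formula is the
case $r=0$ of Lemma \ref{l-dens}; the measure $\det A(\rho)\,d\rho$ is
unchanged by the unimodular change of coordinates in \S\ref{s-coord}.
\end{proof}

\begin{rem}
The three distribution laws need only the ellipsoid comparison
\eqref{lead}, and not the remainder in Proposition \ref{p-vol}. Indeed,
\eqref{lead} and the finiteness of the volume give $V_x(s)\le Cs^{d/2}$
for all $s>0$ and $x\in K$. Dominated convergence in the integral in
\eqref{Z} then yields $H_N\sim c(N/2\pi)^{d/2}$, and the three proofs use
nothing more about $H_N$.
\end{rem}

If we keep the remainder, Theorems \ref{t-fixed} and \ref{t-univ} become
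cases of one formula with a rate of convergence.

\begin{cor}
Let $H_N=\sup|\phi_{\alpha_N}|^2$. For large $N$, uniformly in $\tau>0$,
\[
H_N\,D_{\alpha_N}\big(H_Ne^{-\tau}\big)=\frac{\tau^{d/2}}{\Gamma(d/2+1)}
\left(1+O\Big(\frac{1+\tau}N\Big)\right).
\]
\end{cor}

\begin{proof}
Since $\inf b_{x_N}=0$, this $H_N$ is the one in \eqref{H}. By \eqref{D},
the left side is $V_{x_N}(\tau/N)/Z_{x_N}(N)$. Apply Proposition
\ref{p-vol} and \eqref{Z}.
\end{proof}

\begin{thebibliography}{BGW}

\bibitem[BGU]{BGU} D. Burns, V. Guillemin and A. Uribe, The spectral
density function of a toric variety, arXiv:0706.3039.

\bibitem[BGW]{BGW} D. Burns, V. Guillemin and Z. Wang, Stability
functions, arXiv:0804.3225.

\bibitem[FS]{FS} W. Fulks and J. O. Sather, Asymptotics II: Laplace's
method for multiple integrals, {\it Pacific J. Math.} 11 (1961),
185--192.

\bibitem[GW]{GW} V. Guillemin and Z. Wang, The Mellin transform and
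spectral properties of toric varieties, arXiv:0706.3696.

\bibitem[HS]{HS} A. Huckleberry and H. Sebert, Asymptotics of
eigensections on toric varieties (with an appendix by D. Barlet),
{\it Ann. Inst. Fourier} 63 (2013), 733--762; arXiv:1010.3681.

\bibitem[K]{K} W. D. Kirwin, Higher asymptotics of Laplace's
approximation, arXiv:0810.1700.

\bibitem[STZ]{STZ} B. Shiffman, T. Tate and S. Zelditch, Distribution
laws for integrable eigenfunctions, arXiv:math/0306189 (June 2003);
published in {\it Ann. Inst. Fourier} 54 (2004), 1497--1546.

\bibitem[SoZ]{SoZ} J. Song and S. Zelditch, Bergman metrics and
geodesics in the space of K\"ahler metrics on toric varieties,
{\it Anal. PDE} 3 (2010), 295--358.

\end{thebibliography}

\end{document}
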